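\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\digr{{\mathcal G}}
\def\hp{\operatorname{hp}}
\def\he{\operatorname{he}}
\newcommand{\walk}[1]{\xrightarrow{\,#1\,}}

\title{Asymptotically Sharp Wielandt Bounds for Hurwitz Products of Nonnegative Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study walks with a prescribed number of edges of each color in edge-colored digraphs, or equivalently, Hurwitz products of nonnegative $n\times n$ matrices. A tuple of matrices is Hurwitz primitive if one of these products is positive, and the least degree of such a product is its exponent. For tuples without zero rows, the largest exponent was known to be at least quadratic and at most cubic in $n$. We show that it lies between $n^2-n$ and $n^2$, whatever the number of matrices. For arbitrary pairs, Shader and Suwilo placed the largest exponent asymptotically between $n^3/2$ and $3n^3/2$. We show that it is $n^3/2+O(n^2)$.
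\end{abstract}

\section{Introduction}

We determine the leading term of two extensions of Wielandt's bound from one nonnegative matrix to several. In both, matrix powers are replaced by Hurwitz products, the sums of all products that contain each matrix a prescribed number of times.

Wielandt~\cite{Wie} stated the sharp bound on the exponent of a primitive matrix, and Dulmage and Mendelsohn~\cite{DM} refined it by means of a shortest cycle. Fornasini and Valcher~\cite{FV} introduced primitivity for pairs of matrices in the theory of positive two-dimensional systems. Shader and Suwilo~\cite{SS} located the largest exponent of a pair up to a factor of three, and Olesky, Shader and van den Driessche~\cite{OSD} found its order of growth for every fixed number of matrices. See~\cite{Nej} for a survey. To our knowledge, the factor of three has not been removed before.

Protasov~\cite{Pro} characterized Hurwitz primitivity of tuples without zero rows. Wu and Zhu~\cite{WZ} then proved a cubic bound for this class that does not depend on the number of matrices. Their argument passes through reset words of synchronizing automata, for which a quadratic bound is a long-standing open problem~\cite{Szy}. We obtain a quadratic bound, with the best possible leading constant, without using reset words.

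The earlier bounds are collected in Theorem~\ref{t:known}. Ours are Main Theorem~\ref{t:rows} and Main Theorem~\ref{t:pairs}, proved in Sections~\ref{s:rows}--\ref{s:precision}. They leave the lower-order terms undetermined.

Our approach comes from the work of Merlet, Nowak, Schneider and Sergeev~\cite{MNSS} on weighted digraphs. They lead walks to a distinguished cycle, remove sets of cycles whose total length vanishes modulo the length of that cycle, and restore the length by inserting copies of it. We apply this to vectors of color counts in place of lengths. The new work lies in choosing the closed walks to be inserted.

\section{Preliminaries and Statement of Results}

\subsection{Colored Digraphs, Walks, and Exponents}

Let $\A=(A_1,\ldots,A_m)$ be a tuple of nonnegative $n\times n$ matrices and let $N$ be the set of their $n$ indices. For $\tau\in\N^m$, where $0\in\N$, write $|\tau|=\tau_1+\cdots+\tau_m$. Vectors are compared entrywise.

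\begin{definition}[Colored digraph]
The digraph $\digr(\A)$ has node set $N$ and an edge of color $i$ from $u$ to $v$ whenever $(A_i)_{u,v}>0$. Edges of different colors are regarded as different edges.
\end{definition}

\begin{definition}[Walks and compositions]
A {\em walk} is a possibly empty sequence of consecutive edges. A {\em path} is a walk without repeated nodes. A {\em cycle} is a nonempty closed walk in which only the two ends coincide. The {\em composition} $\pi(W)\in\N^m$ of a walk $W$ counts its edges of each color, and $\ell(W)=|\pi(W)|$ is its length. We write $u\walk{\tau}v$ if some walk from $u$ to $v$ has composition $\tau$.
\end{definition}

Every walk decomposes into a path and cycles. Conversely, a closed walk can be {\em inserted} into any walk with which it shares a node. This keeps the ends of the latter walk and adds the compositions.

\begin{definition}[Hurwitz products]
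The {\em Hurwitz product} $\A^{(\tau)}$ is the sum of the products $A_{i_1}\cdots A_{i_{|\tau|}}$ over all sequences in which each $i$ occurs $\tau_i$ times. In particular, $\A^{(0)}$ is the identity matrix.
\end{definition}

Thus the $(u,v)$ entry of $\A^{(\tau)}$ is positive if and only if $u\walk{\tau}v$.

\begin{definition}[Exponents]
The tuple $\A$ is {\em Hurwitz primitive} if some $\A^{(\tau)}$ is positive, and {\em Hurwitz ergodic} if some $\A^{(\tau)}$ has a positive column. The least possible values of $|\tau|$ are denoted by $\hp(\A)$ and $\he(\A)$, respectively.
\end{definition}

We say that $\A$ has {\em no zero rows} if none of the $A_i$ has a zero row. In that case every node is the start of a walk of any prescribed composition.

\subsection{Bounds on the Exponents}

\begin{theorem}\label{t:known}
The following bounds hold for Hurwitz primitive tuples $\A$.
\begin{itemize}
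\item[{\rm (i)}] (Wielandt~\cite{Wie}) If $m=1$, then $\hp(\A)\leq(n-1)^2+1$.
\item[{\rm (ii)}] (Olesky-Shader-van den Driessche~\cite{OSD}) For fixed $m$, the largest value of $\hp(\A)$ is $\Theta(n^{m+1})$.
\item[{\rm (iii)}] (Shader-Suwilo~\cite{SS}) For $m=2$, the largest value of $\hp(\A)$ lies between $(n^3-5n^2)/2$ and $(3n^3+2n^2-2n)/2$.
\item[{\rm (iv)}] (Wu-Zhu~\cite{WZ}) If $\A$ has no zero rows, then $\hp(\A)=O(n^3)$, uniformly in $m$.
\end{itemize}
\end{theorem}

Our first result lowers the order in (iv).

\begin{maintheorem}\label{t:rows}
Let $\A$ be a tuple of any number of nonnegative $n\times n$ matrices with no zero rows.
\begin{itemize}
\item[{\rm (i)}] If $\A$ is Hurwitz ergodic, then $\he(\A)\leq n^2-n+1$.
\item[{\rm (ii)}] If $\A$ is Hurwitz primitive, then $\hp(\A)\leq n^2$.
\end{itemize}
For every $n\geq2$ there is a Hurwitz primitive pair with no zero rows such that $\he(\A)\geq(n-1)^2$ and $\hp(\A)=n^2-n$.
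\end{maintheorem}

By transposition, (ii) also holds for tuples with no zero columns.

\begin{remark}
\v{C}ern\'y's conjecture says that a synchronizing automaton with $n$ states has a word of length at most $(n-1)^2$ that sends all states to one state. Part (i) proves its commutative relaxation up to an additive term $n$: there is a multiset of at most $n^2-n+1$ letters such that every state is sent to one common state by some ordering of this multiset. The ordering depends on the state, so this gives no bound on reset words.
\end{remark}

Our second result closes the gap in the leading term of Theorem~\ref{t:known}(iii).

\begin{maintheorem}\label{t:pairs}
Every Hurwitz primitive pair $\A$ of nonnegative $n\times n$ matrices satisfies
\[
\hp(\A)\leq\tfrac12\,n(n+16)^2 .
\]
For every $n\geq3$ there is such a pair with $\hp(\A)\geq\frac12(n-2)^3$. Hence the largest exponent of a pair is $n^3/2+O(n^2)$.
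\end{maintheorem}

The next two sections prove the upper bounds, and the last one contains the examples. Of Theorem~\ref{t:known} we use only part (i), in a degenerate case.

\section{Proof of the Bounds for Tuples without Zero Rows}\label{s:rows}

We say that $\tau$ {\em merges} a set $K\subseteq N$ if there is a node $v$ with $u\walk{\tau}v$ for all $u\in K$. We have to merge $N$. We first merge sets that are spanned by a tree of a certain kind, and then partition $N$ into such sets.

\subsection{Cycle Insertion along a Tree of Forks}

\begin{definition}[Forks]
A pair $\{p,q\}$ of distinct nodes is a {\em fork from $x$} if $x\walk{\alpha}p$ and $x\walk{\alpha}q$ for some $\alpha$. Its {\em length} is the least possible $|\alpha|$.
\end{definition}

Given a fork, consider a path from $p$ to $x$. It can be continued to $q$ or back to $p$, and the two resulting walks have the same composition. So a walk that needs this composition to get from $p$ to $q$ can be matched by any other walk through $x$, by an insertion.

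\begin{lemma}\label{l:tree}
Let $\digr(\A)$ be strongly connected, let $x\in N$, and let $K\subseteq N$ have $s\geq2$ elements. Suppose that $K$ is the node set of an undirected tree whose edges are forks from $x$, of total length $\Lambda$. Then $K$ is merged by a vector $\tau$ with
\[
|\tau|\leq\Lambda+(n-1)+\sum_{i=3}^{s}(n-i).
\]
\end{lemma}

\begin{proof}
For $p\in K$ choose a shortest path $P_p$ from $p$ to $x$. Write $K=\{u_1,\ldots,u_s\}$ with $\ell(P_{u_1})\geq\cdots\geq\ell(P_{u_s})$. The path $P_{u_i}$ contains $\ell(P_{u_i})$ nodes that are closer to $x$ than each of $u_1,\ldots,u_i$. Hence
\begin{equation}\label{e:dist}
\ell(P_{u_i})\leq n-i.
\end{equation}

Root the tree at $u_2$. For $p\in K\setminus\{u_2\}$, let $p^+$ be the parent of $p$, let $\alpha_p$ be a vector that attains the length of the fork $\{p,p^+\}$, and set $\sigma_p=\pi(P_p)+\alpha_p$. Continuing $P_p$ in the two possible ways, we obtain a closed walk $C_p$ and a walk $D_p$ from $p$ to $p^+$. Both have composition $\sigma_p$ and contain $P_p$. In particular, both visit $x$.

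Let $Q$ be a shortest path from $u_2$ to the node set of $P_{u_1}$, and let $v$ be its end. The other nodes of $Q$ are not on $P_{u_1}$, so
\begin{equation}\label{e:connect}
\ell(Q)+\ell(P_{u_1})\leq n-1 .
\end{equation}
Set $\tau=\pi(Q)+\sum_{p\in K\setminus\{u_2\}}\sigma_p$. The claimed bound on $|\tau|$ follows from \eqref{e:dist} and \eqref{e:connect}.

Let $u\in K$. Concatenate the walks $D_p$ along the path of the tree from $u$ to the root, and append $Q$. This is a walk from $u$ to $v$. If $D_{u_1}$ has not been used, insert $C_{u_1}$ at $v$. In either case the walk now visits $x$. At $x$, insert $C_p$ for every remaining $p$ for which $D_p$ has not been used. Each $\sigma_p$ has then been contributed exactly once, so $u\walk{\tau}v$.
\end{proof}

\subsection{Reduction to a Quotient}

The next lemma starts from a place where the matrices fail to act as commuting maps. That this is the relevant obstruction is known from~\cite{Pro,WZ}. The chain of partitions in its proof is a standard device of automata theory, and the subsequent induction on a quotient is modeled on the one used for road colorings in~\cite{CKK}.

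\begin{lemma}\label{l:partition}
Let $n\geq2$, let $\A$ be Hurwitz ergodic with no zero rows, and let $\digr(\A)$ be strongly connected. Then $N$ has a partition into $n-d$ classes, with $1\leq d\leq n-1$, that has the following properties.
\begin{itemize}
\item[{\rm (i)}] If $p$ and $q$ lie in the same class and an edge of color $i$ leads from $p$ to a class $K$, then an edge of color $i$ leads from $q$ to $K$.
\item[{\rm (ii)}] Each class is merged by a vector $\tau$ with $|\tau|\leq dn+1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that there is a fork of length at most $2$. If there is no fork of length $1$, the edges of color $i$ define a map $f_i\colon N\to N$. If there is none of length $2$ either, these maps commute. By Hurwitz ergodicity some product of them is constant, say with value $v$. This product commutes with each $f_i$, so $f_i(v)=v$ for all $i$. This contradicts strong connectivity.

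Fix a fork from a node $x$ of length at most $2$, and let $\Pi_1$ consist of this fork alone. Define $\Pi_{t+1}$ by adding to $\Pi_t$ all pairs $\{p',q'\}$ of distinct nodes such that, for some $\{p,q\}\in\Pi_t$, there are edges of the same color from $p$ to $p'$ and from $q$ to $q'$. By induction, each pair in $\Pi_t$ is a fork from $x$ of length at most $t+1$.

Regard $\Pi_t$ as an undirected graph on $N$. Let $T$ be the least index for which $\Pi_T$ and $\Pi_{T+1}$ have the same connected components. These components are the classes. Their number is $n-d$ with $1\leq d\leq n-1$.

For (i), we may assume $p\neq q$. Join $p$ to $q$ by a path in $\Pi_T$. Choose an edge of color $i$ out of each node of this path, taking the given one at $p$. This is possible because $A_i$ has no zero rows. The ends of consecutive chosen edges are equal or adjacent in $\Pi_{T+1}$, so they all lie in $K$.

For (ii), choose spanning forests $F_1\subseteq\cdots\subseteq F_T$ of $\Pi_1,\ldots,\Pi_T$. By the choice of $T$, the forest $F_t$ has at least $t$ edges. List the edges of $F_T$ as $e_1,\ldots,e_d$ in order of appearance. Then $e_j\in\Pi_j$, so the fork $e_j$ has length at most $j+1$.

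A class with one element is merged by $0$. A class with $s\geq2$ elements is spanned by a tree of $F_T$, and $s\leq d+1\leq n$. By Lemma~\ref{l:tree} it is merged by a vector $\tau$ with
\[
|\tau|\leq\sum_{i=2}^{d+1}i+(n-1)+\sum_{i=3}^{d+1}(n-i)=2+(n-1)+(d-1)n=dn+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds of Main Theorem~\ref{t:rows}]
We first prove (i) when $\digr(\A)$ is strongly connected, by induction on $n$. If $n=1$, then $\he(\A)=0$.

For $n\geq2$, take the partition of Lemma~\ref{l:partition} and set $n'=n-d$. Define a tuple $\A'$ of Boolean $n'\times n'$ matrices by drawing an edge of color $i$ from a class $K$ to a class $K'$ whenever $\digr(\A)$ has such an edge from a node of $K$ to a node of $K'$. Walks of $\digr(\A)$ project to walks of $\digr(\A')$. Hence $\A'$ is Hurwitz ergodic, it has no zero rows, and its digraph is strongly connected.

By Lemma~\ref{l:partition}(i), a walk of $\digr(\A')$ that starts at $K$ lifts to a walk of the same composition that starts at any given node of $K$. Thus a single vector $\tau'$ with $|\tau'|=\he(\A')$ takes all nodes into one class. Merging that class gives
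\[
\he(\A)\leq\he(\A')+dn+1 .
\]
If $n'=1$, the right-hand side is $n^2-n+1$. If $n'\geq2$, we apply the induction hypothesis together with
\[
(n^2-n)-(n'^2-n')=d(n+n'-1)\geq dn+1 .
\]

Now drop strong connectivity. Let $v$ be the index of a positive column of a Hurwitz product, and let $N_0$ be the set of the $n_0$ nodes reachable from $v$. No edge leaves $N_0$, and every node can reach $v$. So the restriction of $\A$ to $N_0$ is Hurwitz ergodic, has no zero rows, and has a strongly connected digraph.

Choose a forest of shortest paths into $N_0$, and let $\theta$ count its $n-n_0$ edges by color. Every node has a path into $N_0$ of composition at most $\theta$. This path can be continued inside $N_0$ to a walk of composition exactly $\theta$. Therefore
\[
\he(\A)\leq(n-n_0)+(n_0^2-n_0+1)\leq n^2-n+1 .
\]

For (ii), note that $\digr(\A)$ is strongly connected. By (i) there are $\tau$ and $v$ with $|\tau|\leq n^2-n+1$ and $u\walk{\tau}v$ for all $u$. Choose a spanning tree directed away from $v$, and let $\theta$ count its $n-1$ edges by color. For $w\in N$, let $\gamma_w\leq\theta$ be the composition of the path of the tree from $v$ to $w$. From any node $u$, follow an arbitrary walk of composition $\theta-\gamma_w$, then a walk of composition $\tau$ to $v$, and then the tree to $w$. This shows $u\walk{\tau+\theta}w$ for all $u$ and $w$, and $|\tau+\theta|\leq n^2$.
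\end{proof}

\section{Proof of the Bound for Pairs}\label{s:pairs}

Let $m=2$. Call the colors red and blue, and write $\pi(W)=(r(W),b(W))$.

Suppose that $\A^{(\tau)}$ is positive and $n\geq2$; the case $n=1$ is trivial. If only one color occurs, Wielandt's bound applies. Otherwise, let $e$ be an edge from $u$ to $v$. Since $u\walk{\tau}u$ and $v\walk{\tau}u$, there are closed walks of compositions $\tau$ and $\tau+\pi(e)$. As $e$ can have either color, we obtain:
\begin{equation}\label{e:standing}
\text{$\digr(\A)$ is strongly connected, and the compositions of its cycles generate the group $\Z^2$.}
\end{equation}
In the rest of the section we assume only \eqref{e:standing}. We show that $\A$ is then Hurwitz primitive and satisfies the bound.

\subsection{Cycle Replacement with Two Extreme Cycles}

Let $C_1$ be a shortest cycle among those with the largest proportion of red edges. Let $C_2$ be a shortest cycle among those with the largest proportion of blue edges. Write $c_i=\pi(C_i)=(r_i,b_i)$ and $\ell_i=\ell(C_i)$. By \eqref{e:standing}, the vectors $c_1$ and $c_2$ are independent, so
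\[
D:=r_1b_2-b_1r_2\quad\text{satisfies}\quad 1\leq D\leq r_1b_2\leq n^2 .
\]
The group $\Gamma=\Z^2/(\Z c_1+\Z c_2)$ has order $D$.

For a walk $W$ we have $\pi(W)=\xi_1(W)c_1+\xi_2(W)c_2$, where
\begin{equation}\label{e:xi}
\xi_1(W)=\frac{r(W)b_2-b(W)r_2}{D},\qquad
\xi_2(W)=\frac{b(W)r_1-r(W)b_1}{D}.
\end{equation}
Thus $\ell(W)=\ell_1\xi_1(W)+\ell_2\xi_2(W)$. By the choice of $C_1$ and $C_2$, both coordinates are nonnegative on cycles. Hence
\begin{equation}\label{e:closed}
0\leq\ell_i\,\xi_i(W)\leq\ell(W)\qquad\text{for every closed walk $W$ and $i=1,2$.}
\end{equation}

Let $L$ be the least number such that every element of $\Gamma$ is the class of the total composition of a family of cycles of total length at most $L$. The family may be empty and may contain repetitions. This number exists because the cycles generate the finite group $\Gamma$. Let $M\geq0$ be the largest value of $\ell_i\xi_i(P)$ over all paths $P$ and $i=1,2$.

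The following lemma is a two-dimensional form of the cycle replacement in~\cite[Section~5]{MNSS}, which goes back to Hartmann and Arguelles~\cite{HA}.

\begin{lemma}\label{l:replace}
The pair $\A$ is Hurwitz primitive, and
\begin{itemize}
\item[{\rm (i)}] $\hp(\A)\leq2(L+M)+n^2+n$;
\item[{\rm (ii)}] $L\leq(D-1)n$ and $M\leq\ell_1\ell_2n/D\leq n^3/D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Let $W_0$ be a closed walk through all nodes, of length at most $n(n-1)$. Set $k_i=\lceil(L+M)/\ell_i\rceil$ and
\[
\tau=\pi(W_0)+k_1c_1+k_2c_2 .
\]
Then $|\tau|\leq n(n-1)+2(L+M)+2n$.

Given $u$ and $v$, take a path $P$ from $u$ to $v$. Take also a family of cycles of total length at most $L$ whose total composition $y$ represents the class of $-\pi(P)$. Then $\pi(P)+y=j_1c_1+j_2c_2$ with integers $j_1,j_2$. By \eqref{e:closed} we have $\ell_ij_i\leq M+L$, so $j_i\leq k_i$. Insert $W_0$ into $P$, so that the walk visits every node. Then insert the family of cycles and $k_i-j_i$ copies of $C_i$ for $i=1,2$. The result is a walk from $u$ to $v$ of composition $\tau$.

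(ii): Among the $D+1$ partial sums of a sequence of $D$ elements of $\Gamma$, two coincide. So every family of at least $D$ cycles has a nonempty subfamily whose composition vanishes in $\Gamma$. Removing such subfamilies leaves at most $D-1$ cycles, which bounds $L$. For a path $P$, formula \eqref{e:xi} gives $\xi_1(P)\leq n\ell_2/D$ and $\xi_2(P)\leq n\ell_1/D$, which bounds $M$.
\end{proof}

These estimates suffice when $D$ lies between $4$ and about $n^2/4$. We have to improve the bound on $M$ below this range and the bound on $L$ above it. In both cases we use the fact that a subgraph with few independent cycles has only slightly more than $n$ edges.

\subsection{Small Determinant}

\begin{lemma}\label{l:return}
Suppose that every cycle has length greater than $n/12$. For every path $P$ from $u$ to $v$ there is a path $P'$ from $v$ to $u$ such that $P\cup P'$ has at most $n+21$ edges.
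\end{lemma}

\begin{proof}
Let $v_0,\ldots,v_t$ be the nodes of $P$, and set $t_0=t$. As long as $t_{i-1}>0$, consider the paths that start at some $v_s$ with $s\geq t_{i-1}$, end on $P$, and have no inner node on $P$. Choose one, say $E_i$ from $v_{s_i}$ to $v_{t_i}$, with $t_i$ as small as possible. Strong connectivity gives $t_i<t_{i-1}$. The process therefore stops with $t_k=0$ for some $k$.

The minimality of $t_i$ has two consequences. First, $E_i$ has no inner node in common with $E_j$ for $j>i$, since otherwise we could switch from $E_i$ to $E_j$ and end at $v_{t_j}$. Second, $s_{i+2}<t_i$, since otherwise $E_{i+2}$ would have been available at step $i+1$.

Let $Z_i$ be the cycle formed by $E_i$ and the part of $P$ from $v_{t_i}$ to $v_{s_i}$. By the two observations, $Z_1,Z_3,Z_5,\ldots$ are pairwise disjoint. There are at most $11$ of them, so $k\leq22$.

The union of $P,E_1,\ldots,E_k$ has at most $n-1+k\leq n+21$ edges. It contains a walk from $v$ to $u$, because $s_1=t$ and $s_{i+1}\geq t_i$. Take for $P'$ a path contained in this walk.
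\end{proof}

\begin{lemma}\label{l:small}
If $D\leq3$, then $M\leq n^2(n+21)/4+2n$.
\end{lemma}

\begin{proof}
If $\min(\ell_1,\ell_2)\leq n/4$, then $M\leq n^3/4$ by Lemma~\ref{l:replace}(ii). So let $\ell_1,\ell_2>n/4$. The coordinates $\xi_1,\xi_2$ of a cycle are nonnegative multiples of $1/D$, not both zero. Hence every cycle has length greater than $n/12$.

Let $P$ be a path and let $P'$ be given by Lemma~\ref{l:return}. The red edges of $P$ and the blue edges of $P'$ are distinct edges of $P\cup P'$, so
\[
r(P)+b(P')\leq n+21 .
\]
Set $X=D\,(\xi_1(P)-2n/\ell_1)$. By \eqref{e:xi} we have $X\leq r(P)b_2$. Applying \eqref{e:closed} to the closed walk $PP'$ gives $\xi_1(P)+\xi_1(P')\leq2n/\ell_1$, whence
\[
X\leq-D\,\xi_1(P')\leq b(P')r_2 .
\]
Multiply the first estimate of $X$ by $r_2$ and the second by $b_2$, and add them:
\[
\ell_2X\leq r_2b_2\,(n+21)\leq\tfrac14\,\ell_2^2\,(n+21).
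\]
Consequently $\ell_1\xi_1(P)=\ell_1X/D+2n\leq n^2(n+21)/4+2n$. The estimate for $\xi_2$ follows by exchanging the colors.
\end{proof}

\subsection{Large Determinant}

We recall Kneser's theorem~\cite{Kne} in the following form. Let $S$ be a nonempty subset of a finite abelian group, let $hS$ be the set of sums of $h$ elements of $S$, and let $H=\{g: g+hS=hS\}$. Then
\begin{equation}\label{e:kneser}
|hS|\geq h\,|S+H|-(h-1)\,|H| .
\end{equation}

\begin{lemma}\label{l:large}
If $D>(n+15)^2/4$, then $L\leq n^3/4+2n$.
\end{lemma}

\begin{proof}
Among the cycles of composition $c_2$, choose $C_2$ with as few edges outside $C_1$ as possible. We have $r_1+b_2\geq2\sqrt D>n+15$, so $C_1$ and $C_2$ have a common node. Cut $C_2$ at its nodes on $C_1$. Each piece is either an edge of $C_1$ or contains no edge of $C_1$. Call the pieces of the second kind {\em ears}, and let $k$ be their number.

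The union $C_1\cup C_2$ has at most $n+k$ edges. The red edges of $C_1$ and the blue edges of $C_2$ are distinct, so $r_1+b_2\leq n+k$. Thus $k\geq16$. In particular, the two ends of each ear are distinct.

For an ear $E$ from $p$ to $q$, let $C_E$ be the cycle formed by $E$ and the part of $C_1$ from $q$ to $p$. We claim that
\begin{equation}\label{e:ear}
\xi_2(C_E)>0 .
\end{equation}
Suppose not. Then $\pi(C_E)=\lambda c_1$, and $\lambda\geq1$ by the choice of $C_1$. In $C_2$, replace $E$ by the part of $C_1$ from $p$ to $q$. This gives a closed walk $C'$ of composition $c_2-(\lambda-1)c_1$, so $\lambda=1$ by \eqref{e:closed}. All cycles in a decomposition of $C'$ then have $\xi_1=0$. By the choice of $C_2$, each of them has length at least $\ell_2=\ell(C')$. So $C'$ is itself a cycle of composition $c_2$, and it has fewer edges outside $C_1$ than $C_2$ does. This contradiction proves \eqref{e:ear}.

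List the ears as $E_1,\ldots,E_k$ in their order on $C_2$. Let $W_j$ be the closed walk that follows $C_2$ from the start of $E_1$ to the end of $E_j$ and returns by a path along $C_1$. Its length is at most $2n$.

Counting edges with multiplicities, $W_j-\sum_{i\leq j}C_{E_i}$ is a circulation supported on $C_1$, and hence a multiple of $C_1$. The same holds for $C_2-\sum_{i\leq k}C_{E_i}$. Since $\xi_2(C_1)=0$, we get $\xi_2(W_j)=\sum_{i\leq j}\xi_2(C_{E_i})$, and \eqref{e:ear} yields
\[
0<\xi_2(W_1)<\cdots<\xi_2(W_k)=1 .
\]
The value of $\xi_2$ modulo $1$ depends only on the class in $\Gamma$. So the $W_j$ represent $k$ different classes.

Let $S\subseteq\Gamma$ be the set of classes of closed walks of length at most $2n$. Then $0\in S$, the set $S$ generates $\Gamma$, and $|S|\geq16$. Suppose that $hS\neq\Gamma$. Then the subgroup $H$ in \eqref{e:kneser} is proper, so $S+H$ contains at least two cosets of $H$. It follows that
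\[
D>|hS|\geq h\,\bigl(|S+H|-|H|\bigr)\geq h\,|S+H|/2\geq8h .
\]
Hence $hS=\Gamma$ for $h=\lceil D/8\rceil$. Decomposing the closed walks into cycles, we obtain $L\leq2n\,(D/8+1)\leq n^3/4+2n$.
\end{proof}

\begin{proof}[Proof of the upper bound of Main Theorem~\ref{t:pairs}]
We show that
\begin{equation}\label{e:LM}
L+M\leq\tfrac14\,n(n+15)^2+4n ,
\end{equation}
distinguishing the cases (A) $D\leq3$, (B) $4\leq D\leq(n+15)^2/4$, and (C) $D>(n+15)^2/4$.

In case (A), we have $L\leq2n$ by Lemma~\ref{l:replace}(ii), and Lemma~\ref{l:small} gives \eqref{e:LM}.

In case (B), Lemma~\ref{l:replace}(ii) gives $L+M\leq nD+n^3/D$. This expression is convex in $D$, and it is at most the right-hand side of \eqref{e:LM} at both ends of the interval.

In case (C), we have $M\leq4n$ by Lemma~\ref{l:replace}(ii), and Lemma~\ref{l:large} gives \eqref{e:LM}.

By Lemma~\ref{l:replace}(i), we conclude that
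\[
\hp(\A)\leq\tfrac12\,n(n+15)^2+n^2+9n=\tfrac12\,n(n^2+32n+243)\leq\tfrac12\,n(n+16)^2 .\qedhere
\]
\end{proof}

\section{On the Precision of the Bounds}\label{s:precision}

The lower bounds in both main theorems come from known constructions. We verify them for completeness. In this section the nodes are the residues $0,\ldots,n-1$ modulo $n$.

For Main Theorem~\ref{t:rows}, take the automaton of \v{C}ern\'y~\cite{Cer}. There is a blue edge from $i$ to $i+1$ for every $i$, a red loop at every $i\neq n-1$, and a red edge $e$ from $n-1$ to $0$. The corresponding pair $\A$ has no zero rows. A walk from $u$ with $b$ blue edges that uses $e$ exactly $j$ times ends at $u+b+j$. Getting from $0$ to $n-1$ takes at least $n-1$ blue edges.

Suppose that $\A^{(r,b)}$ has a positive column. The $n$ starting nodes require $n$ different residues of $j$, so one of the walks has $j\geq n-1$. Hence $r\geq n-1$ and $b\geq(n-2)(n-1)$, which gives $\he(\A)\geq(n-1)^2$.

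If $\A^{(r,b)}$ is positive, then some walk that starts at $0$ has $j\geq n-1$. Hence $r\geq n-1$ and $b\geq(n-1)^2$. These values are also sufficient. From any node, $e$ can be used $j\leq n-1$ times with at most $j(n-1)$ blue edges. The remaining blue edges can be appended, and the remaining red ones inserted as loops. Thus $\hp(\A)=n^2-n$.

For Main Theorem~\ref{t:pairs}, we use a digraph with two cycles, of the kind considered by Shader and Suwilo~\cite{SS}. Let $n=2k+1$ with $k\geq1$. Color the edge from $i$ to $i+1$ red for $0\leq i\leq k$ and blue for $k<i\leq2k$, and add a red edge from $k-1$ to $k+2$. There are exactly two cycles, of compositions
\[
c=(k+1,k)\qquad\text{and}\qquad c'=(k,k-1).
\]
They form a basis of $\Z^2$, so the pair is Hurwitz primitive by Lemma~\ref{l:replace}.

There is only one path from $0$ to $k+1$ and only one from $k+1$ to $0$. Their compositions are
\[
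(k+1,0)=-(k^2-1)\,c+k(k+1)\,c'\qquad\text{and}\qquad(0,k)=k^2c-k(k+1)\,c' .
\]
Every walk consists of a path and cycles. So if $\A^{(\tau)}$ is positive and $\tau=Ic+Jc'$, then $J\geq k(k+1)$ and $I\geq k^2$. Therefore
\[
\hp(\A)\geq k^2(2k+1)+k(k+1)(2k-1)\geq4k^3=\tfrac12(n-1)^3 .
\]
For even $n$, take the example with $n-1$ nodes and duplicate one node together with its incoming and outgoing edges. This does not change the set of vectors $\tau$ with a positive Hurwitz product, so the exponent is at least $\frac12(n-2)^3$. The proofs of both main theorems are complete.

For tuples with no zero rows, each of our two upper bounds exceeds the corresponding lower bound by exactly $n$. We do not know whether \v{C}ern\'y's automaton is extremal for either exponent. For arbitrary tuples, the leading constant in Theorem~\ref{t:known}(ii) is now known for $m\leq2$, and our argument does not determine it for larger $m$.

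\end{document}
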